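\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Bun}{Bun}

\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[The Atiyah--Bott theorem for singular curves]{The theorem of Atiyah and Bott for curves with arbitrary singularities}
\author{Claude}
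\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14H60, 14D20, 14H20, Secondary: 55R40, 55R45}

\begin{abstract}
The cohomology ring of the moduli space of stable bundles of coprime rank and degree on a smooth curve is generated by the classes of Newstead, Atiyah and Bott, and it is free on them in a range of degrees. We compute the corresponding ring, in an explicit range of degrees, for the moduli space of stable torsion-free sheaves of any rank $r\ge 2$ on any singular, integral, projective curve. The singularities need not be planar or Gorenstein. In this range the ring is freely generated by the Atiyah--Bott classes and by a new sequence of classes, of degrees $2r,2r+2,\dots$, for each singular point. The range grows with the rank and with the multiplicities of the branches, and it is optimal for a large class of curves. The main local result is a form of Bott periodicity: the space of rank $r$ lattices over a branch of multiplicity $m$ has the integral homology of $\mb{Z}\times BU$ up to degree $2rm-2$.
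\end{abstract}

\maketitle

\section{Introduction}

We work over $\mb{C}$. Let $C$ be a smooth, projective curve of genus $g\ge 2$, and let $U_C(r,d)$ be the moduli space of stable bundles on $C$ of coprime rank $r\geq 2$ and degree $d$. Newstead \cite{new} in rank $2$, and Atiyah and Bott \cite{AB} in general, proved that $H^*(U_C(r,d),\mb{Q})$ is generated by the K\"unneth components of the Chern character of a universal bundle. These are classes
\[a_k\in H^{2k},\quad f_k\in H^{2k-2}\quad (2\le k\le r),\qquad b_k(\sigma)\in H^{2k-1}\quad(1\le k\le r,\ \sigma\in H^1(C,\mb{Q})),\]
and they satisfy no relation of degree at most $2(r-1)(g-1)$. Mumford conjectured a complete set of relations in rank $2$. His conjecture was proved by Kirwan \cite{kirw}, and a corrected version in higher rank by Earl and Kirwan \cite{EK}. Both proofs start from the free algebra on the above classes, which Atiyah and Bott had identified with the cohomology of a classifying space.

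For a singular curve $X$, the moduli space $U_X(r,d)$ of stable torsion-free sheaves is singular, and much less is known. Dan and Kaur \cite{DK} found generators and relations in rank $2$, with fixed determinant, when $X$ has one node. For such a curve, Das \cite{das} computes the virtual Poincar\'e polynomial and the intersection cohomology of the rank $2$ Gieseker space. For the singularities $x^p=y^q$, Oblomkov and Yun \cite{OY} studied the cohomology ring in rank $1$, and Huang, Jiang and Oblomkov \cite{HJO} found cell decompositions of local moduli spaces in higher rank (see also \cite{CP}). Each of these works uses the special form of the singularity. For a general integral curve, $U_X(r,d)$ can have many irreducible components of different dimensions, and $X$ need not be a limit of smooth curves. We are not aware of a published description of the cohomology ring in this generality, even in low degree.

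The purpose of this article is to find the free algebra which replaces that of Atiyah and Bott for an arbitrary singular, integral, projective curve $X$. Let $S$ be the singular locus of $X$, let $g$ be its arithmetic genus and $\wt{g}$ the genus of its normalization. For $x\in S$, let $m_x$ be the multiplicity of $X$ at $x$ and $n_x$ the number of branches. Put
\[e:=\min_{x\in S}\,(m_x-n_x+1),\qquad \gamma:=\begin{cases} g&\mbox{if $X$ is locally planar,}\\ \wt{g}+\sum_{x\in S}(m_x-1)&\mbox{otherwise,}\end{cases}\]
\[N:=\min\{re-1,\ (r-1)(\gamma-1)\}.\]
Both $e$ and $\gamma$ are positive. If all the singularities are unibranch, then $e$ is their smallest multiplicity. Our main result is the following.

\begin{thm}[see Theorem \ref{th:main}]\label{th:intro1}
Let $r\ge 2$ and $d$ be coprime. Let $\mb{A}$ be the free graded-commutative $\mb{Q}$-algebra on generators
\begin{enumerate}
\item $a_k$ of degree $2k$ and $f_k$ of degree $2k-2$, for $2\le k\le r$,
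\item $b_k(\sigma)$ of degree $2k-1$, for $1\le k\le r$ and $\sigma$ in a basis of $H^1(X,\mb{Q})$,
\item $\kappa_k^x$ of degree $2k$, for $k\ge r$ and $x\in S$.
\end{enumerate}
There is a ring homomorphism $\mb{A}\to H^*(U_X(r,d),\mb{Q})$ which is bijective in degrees at most $2N$ and injective in degree $2N+1$. It is not injective in degree $2rm_x$, for any $x\in S$.
\end{thm}

In particular, if the singularities are unibranch and $(r-1)(\gamma-1)\ge re-1$, then the first relation occurs exactly in degree $2re$. The theorem is deduced from a statement on integral homology, valid for all $d$ (Theorem \ref{th:stack}). It gives the following Betti numbers.

\begin{cor}\label{cor:intro}
Let $\beta$ be the first Betti number of $X$ and $s$ the number of singular points. Modulo $q^{2N+1}$, the Poincar\'e polynomial of $U_X(r,d)$ equals
\[\frac{\prod_{k=1}^r(1+q^{2k-1})^{\beta}}{\prod_{k=2}^r(1-q^{2k-2})(1-q^{2k})}\cdot\prod_{k\ge r}\frac{1}{(1-q^{2k})^{s}}.\]
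\end{cor}

Thus, within the range, the ring does not depend on the analytic type of the singularities. We do not determine the relations beyond the range, so Mumford's conjecture in all degrees is not settled here for a general curve. Also, we do not fix the determinant.

The proof has three parts. We study the stack $\mc{M}$ of all torsion-free sheaves of rank $r$, and we use no smoothing of $X$. The first part is local. Let $\Gr_x$ be the ind-variety of rank $r$ lattices over the completed local ring at $x\in S$.

\begin{thm}[see Theorem \ref{th:bott}]\label{th:intro2}
The index map $\Gr_x\to\mb{Z}\times BU$ is an isomorphism on integral homology in degrees at most $2r(m_x-n_x+1)-2$.
\end{thm}

For a smooth point this is the homological form of Bott periodicity. For a singular point we have no cell decomposition of $\Gr_x$ to work with. Instead, we add free summands to the lattices and show that the new lattices are swept out by affine spaces of large dimension. The reason is that a lattice with few generators has a large orbit under a unipotent group.

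The second part passes from local to global, and holds in all degrees. Let $X^\circ$ be the complement in $X$ of a small open neighbourhood of $S$.

\begin{thm}[see Theorem \ref{th:fib}]\label{th:intro3}
The homotopy fibre of the restriction map $\mc{M}\to\Map(X^\circ,BU(r))$ has the integral homology of $\prod_{x\in S}\Gr_x$.
\end{thm}

In the third part we remove the unstable sheaves. Since $\mc{M}$ is singular, the Harder--Narasimhan strata have no Thom isomorphism, and their codimension is not the relevant quantity. We use Braden's hyperbolic localization \cite{brad}, together with a lower bound for $\Ext^1$ between torsion-free sheaves which is valid for every singularity.

Several of the ideas have precedents. The comparison with a mapping space is due to Atiyah and Bott. Spaces of lattices are used in its algebraic versions by Bifet, Ghione and Letizia \cite{BGL} and Teleman \cite{tel}. Sorting lattices by the module they generate over the normalization is standard, see \cite{CP,HJO}. The comparison of Hilbert and Quot schemes with Grassmannians after stabilizing the dimension of the ambient space appears in \cite{HJNTY,AGMMR}; here we stabilize the rank.

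{\bf Outline:} Section \ref{sec:prelim} contains topological preliminaries. We prove Theorem \ref{th:intro2} in \S\ref{sec:local} and Theorem \ref{th:intro3} in \S\ref{sec:fib}. The cohomology ring of the stack is computed in \S\ref{sec:ring}, and the unstable locus is treated in \S\ref{sec:HN}. The results on $U_X(r,d)$ are deduced in \S\ref{sec:main}.

{\bf Notation:} A variety is a reduced, separated scheme of finite type over $\mb{C}$, not necessarily irreducible, with its analytic topology. We write $\ell(M)$ for the length of a module $M$ and $\mu(M)$ for its minimal number of generators. The degree of a sheaf $F$ of rank $r$ on $X$ is $\chi(F)-r\chi(\mc{O}_X)$. The letter $\mb{F}$ denotes an arbitrary prime field.

\section{Preliminaries: acyclic maps and unipotent groups}\label{sec:prelim}

\subsection{Acyclic maps}
A map $Y\to Z$ is called \emph{$n$-acyclic} if the relative homology $H_j(Z,Y;\mb{Z})$ of its mapping cylinder vanishes for $j<n$. It then induces, for any constant coefficients, an isomorphism on $H^j$ for $j\le n-2$ and an injection on $H^{n-1}$. Compositions, products and sequential homotopy colimits of $n$-acyclic maps are $n$-acyclic. For an inclusion of varieties the relative homology is finitely generated, so it suffices to check that $H^j(Z,Y;\mb{F})=0$ for $j<n$ and all finite $\mb{F}$.

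We use two consequences of the relative Serre spectral sequence. Consider a map between two fibrations over the same connected base.
\begin{itemize}
\item[(F1)] If the map on fibres is $n$-acyclic, so is the map on total spaces.
\item[(F2)] If the base is simply connected and the map on total spaces is a homology isomorphism, so is the map on fibres.
\end{itemize}
For (F2), observe that the lowest non-zero relative homology group of the fibres would survive in the spectral sequence.

\subsection{Stacks and loop groups}\label{subsec:loop}
We denote by $|\mc{X}|$ the homotopy type of an algebraic stack $\mc{X}$ locally of finite type, see \cite{noohi}. For a quotient stack it is the Borel construction, and it is compatible with increasing unions of open substacks. We need three classical facts.
\begin{enumerate}
\item For a smooth, projective curve $C$, the classifying map $|\Bun_r(C)|\to\Map(C,BU(r))$ is a weak equivalence \cite{AB,tel}.
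\item The affine Grassmannian of $\mb{C}[[t]]$-lattices in $\mb{C}((t))^n$ is homotopy equivalent to $\Omega U(n)$, by taking clutching functions. Each of its components has finitely many Schubert cells of each dimension \cite[Chapter 8]{PS}.
\item The composition of this equivalence with $\Omega U(n)\to\Omega U\simeq\mb{Z}\times BU$ classifies, up to sign, the index of a lattice relative to the standard one \cite[Chapters 6--8]{PS}.
\end{enumerate}

\subsection{A vanishing lemma}

\begin{lem}\label{lem:unip}
Let $G$ be a unipotent group and $f:Y\to B$ a $G$-equivariant morphism of varieties. Suppose that for every $b\in B$ the fibre $f^{-1}(b)$ is an affine space and
\[\dim f^{-1}(b)+\dim G\cdot b\ge n.\]
Then $H^j_c(Y,\mb{F})=0$ for $j<2n$.
\end{lem}

\begin{proof}
By Rosenlicht's theorem \cite{ros} and noetherian induction, $B$ has a finite stratification by $G$-stable subvarieties, each admitting a morphism whose non-empty fibres are the $G$-orbits. By the long exact sequence in compactly supported cohomology, we may assume that $B$ itself has such a morphism $B\to B'$. Orbits of unipotent groups are affine spaces. Hence a non-empty fibre of $Y\to B'$ is a homogeneous bundle of affine spaces over an affine space, of total dimension at least $n$. Its compactly supported cohomology vanishes in degrees less than $2n$. The Leray spectral sequence with compact supports gives the result.
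\end{proof}

\section{Bott periodicity for curve singularities}\label{sec:local}

In this section we compute the homology, in low degree, of the space of lattices over a reduced curve singularity (Theorem \ref{th:bott}).

\begin{note}\label{note:local}
Let $(R,\mf{m})$ be the completed local ring of $X$ at a point, of multiplicity $m$ and with $n_0$ branches. Let $\wt{R}$ be its normalization, $\mf{J}$ the Jacobson radical of $\wt{R}$, and $K$ the total ring of fractions. Fix $t\in\mf{m}$ with $t\wt{R}=\mf{m}\wt{R}$; a general element of $\mf{m}$ has this property. Then $R$ and $\wt{R}$ are free of rank $m$ over $\mb{C}[[t]]$. Put $e_0:=m-n_0+1$.

A \emph{lattice} in $K^r$ is a finitely generated $R$-submodule $L$ with $KL=K^r$. The lattices form an ind-variety $\Gr$, the union of the projective varieties
\[\Gr_{\le n}:=\{L: t^n\wt{R}^r\subset L\subset t^{-n}\wt{R}^r\}.\]
For $L\subset t^{-n}R^r$, the virtual vector space $[t^{-n}R^r/R^r]-[t^{-n}R^r/L]$ is independent of $n$. We choose a map $\iota:\Gr\to\mb{Z}\times BU$ which classifies this virtual bundle on every $\Gr_{\le n}$, and call it the \emph{index map}. Its effect on homology does not depend on the choice.
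\end{note}

\subsection{Generators and orbits}
Let $L$ be a lattice and $\Lambda:=\wt{R}L$, a free $\wt{R}$-module of rank $r$. The image of $L$ in $\Lambda/\mf{J}\Lambda\cong(\mb{C}^r)^{n_0}$ surjects onto each factor. Therefore $r$ general elements of $L$ form an $\wt{R}$-basis of $\Lambda$. The group $1+\mf{J}\End_{\wt{R}}(\Lambda)$ acts, through a finite-dimensional unipotent quotient, on the variety of lattices which generate $\Lambda$. Let $o(L)$ be the dimension of the orbit of $L$.

\begin{lem}\label{lem:orbit}
For every lattice $L\subset K^r$ we have $\mu(L)+o(L)\ge re_0$.
\end{lem}

\begin{proof}
The stabilizer of $L$ is $1+\mf{n}$, where $\mf{n}$ consists of the elements of $\mf{J}\End(\Lambda)$ mapping $L$ into itself. So $o(L)=\dim \mf{J}\End(\Lambda)/\mf{n}$. Put $a:=\ell((\mf{J}\Lambda+L)/L)$. Evaluation on a basis of $\Lambda$ contained in $L$ gives a surjection
\[\mf{J}\End(\Lambda)\longrightarrow\big((\mf{J}\Lambda+L)/L\big)^r\]
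which kills $\mf{n}$. Hence $o(L)\ge ra\geq a$.

The image of $L$ in $\Lambda/\mf{J}\Lambda$ has dimension at least $r$, so $\ell(\Lambda/L)\le a+r(n_0-1)$. Since $\mf{m}L\subset t\Lambda$, we get
\[\mu(L)\ge\ell\big((L+t\Lambda)/t\Lambda\big)\ge rm-\ell(\Lambda/L)\ge re_0-a.\]
Adding the two inequalities proves the lemma.
\end{proof}

\subsection{Stabilization of the rank}

\begin{thm}\label{th:bott}
The index map $\iota:\Gr\to\mb{Z}\times BU$ is $2re_0$-acyclic.
\end{thm}

\begin{proof}
For $h\ge0$, let $G_h$ be the ind-variety of lattices in $K^{r+h}$ contained in $K^r\oplus R^h$. Then $G_0=\Gr$, and $L\mapsto L\oplus R$ embeds $G_h$ in $G_{h+1}$. The index map extends to the union $G_\infty$. For a lattice $M$, write $\Quot_l(M)$ for the projective variety of its submodules of colength $l$. All of them contain $\mf{m}^lM$.

\emph{Step 1: the inclusion $G_0\subset G_h$ is $2re_0$-acyclic.}
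The lattices in $G_h$ of a fixed numerical index form an increasing union of varieties
\[Q:=\Quot_l(M\oplus R^h),\qquad M=t^{-n}\wt{R}^r,\]
and $Q_0:=Q\cap G_0$ is closed in $Q$. As $Q$ is compact, we must show that $H^j_c(Q\setminus Q_0,\mb{F})=0$ for $j<2re_0$.

For $L\in Q$, let $J:=L\cap R^h$, let $L'$ be the projection of $L$ to $M$, and let $\Lambda:=\wt{R}L'$. Then $L\notin Q_0$ if and only if $J\ne R^h$. Stratify $Q\setminus Q_0$ by $\ell(R^h/J)$ and $\ell(M/\Lambda)$. On each stratum, $J$, $L'$ and $\Lambda$ depend algebraically on $L$. By the Leray spectral sequence, it is enough to prove the vanishing for a fibre $Y$ of the map $L\mapsto(J,\Lambda)$.

The map $L\mapsto L'$ sends $Y$ onto the variety $B$ of lattices of a certain colength in $\Lambda$ which generate $\Lambda$. A lattice $L$ with given $J$ and $L'$ is the preimage of the graph of a homomorphism $L'\to R^h/J$. So the fibre over $L'$ is the vector space $\Hom_R(L',R^h/J)$. Its dimension is at least $\mu(L')$, because the non-zero module $R^h/J$ contains a copy of $R/\mf{m}$. The unipotent group
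\[\big(1+\mf{J}\End(\Lambda)\big)/\big(1+t^l\End(\Lambda)\big)\]
acts on $Y$ through the first summand of $\Lambda\oplus R^h$, and $Y\to B$ is equivariant. Lemmas \ref{lem:orbit} and \ref{lem:unip} give the required vanishing.

\emph{Step 2: the map $G_\infty\to\mb{Z}\times BU$ is a homology isomorphism.}
The lattices in $G_\infty$ of numerical index $i$ form the union, over $n$ and $h$, of the varieties $\Quot_l(P)$, where
\[P=t^{-n}R^r\oplus R^h,\qquad l=nrm-i.\]
The module $P$ is free of rank $r+h$. The quotients of $P$ killed by $\mf{m}$ form a closed subvariety of $\Quot_l(P)$, namely the Grassmannian $\Gamma$ of $l$-dimensional quotients of $P/\mf{m}P$.

The group $1+\mf{m}\End(P)$ acts on $\Quot_l(P)\setminus\Gamma$ through a unipotent quotient. Let $T=P/L$ be a point of this variety, so that $\mf{m}T\ne0$. The natural map $\mf{m}\End(P)\to\Hom(P,\mf{m}T)$ is surjective, and the endomorphisms preserving $L$ form the preimage of $\Hom(T,\mf{m}T)$. For $h\ge l$, the orbit of $T$ therefore has dimension at least
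\[(r+h)\,\ell(\mf{m}T)-l\cdot\ell(\mf{m}T)\ge r+h-l.\]
By Lemma \ref{lem:unip}, the inclusion $\Gamma\subset\Quot_l(P)$ is $2(r+h-l)$-acyclic. Let $h$ tend to infinity with $n$ fixed. The union of the varieties $\Quot_l(P)$ then has the homology of the infinite Grassmannian $BU(l)$. On this Grassmannian, $\iota$ is the standard map $BU(l)\to BU$ followed by the inversion of $BU$, and so it is $2l$-acyclic. Letting $n$ tend to infinity proves Step 2, and with it the theorem.
\end{proof}

\section{A fibration for the stack of torsion-free sheaves}\label{sec:fib}

We now relate the stack of torsion-free sheaves on $X$ to the spaces of lattices at the singular points.

\begin{note}\label{note:global}
Let $\nu:\wt{X}\to X$ be the normalization. Denote by $\mc{M}$ the stack of torsion-free sheaves of rank $r$ on $X$, and by $\mc{M}_d$ its part of degree $d$. For $x\in S$, we add a subscript $x$ to the objects of Notation \ref{note:local}, and we choose $t_x$ in $\mc{O}_{X,x}$. Put $\Gr_S:=\prod_{x\in S}\Gr_x$.

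Let $\Delta\subset\mb{C}$ be a small closed disc around $0$, and let $\Delta_x$ be the connected component of $t_x^{-1}(\Delta)$ containing $x$. It is a union of $n_x$ discs meeting at $x$. The map $t_x:\Delta_x\to\Delta$ is finite of degree $m_x$ and is a covering away from $x$. The closure $X^\circ$ of $X\setminus\bigcup_x\Delta_x$ is a connected, oriented surface with boundary, which we also regard as a subset of $\wt{X}$. The connected space
\[\mc{A}:=\Map(X^\circ,BU(r))\]
classifies topological vector bundles on $X^\circ$.
\end{note}

Restriction to $X^\circ$ gives a map $|\mc{M}|\to\mc{A}$. Let $\Phi$ be its homotopy fibre over the trivial bundle. A point of $\Gr_S$ defines a torsion-free sheaf which equals $\mc{O}_X^r$ away from $S$, so there is a natural map $\Gr_S\to\Phi$.

\begin{thm}\label{th:fib}
The map $\Gr_S\to\Phi$ is an isomorphism on integral homology.
\end{thm}

We would like to send a sheaf $F$ to the bundle $\nu^*F/\mr{torsion}$ on $\wt{X}$, but this is not continuous in $F$. The idea is to consider all extensions of $F|_{X\setminus S}$ to $\wt{X}$ at once.

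\begin{proof}
Let $D$ be the Cartier divisor on $X$ supported on $S$ with local equations $t_x$. Let $\mc{Y}_n$ be the stack of triples consisting of $F\in\mc{M}$, a rank $r$ vector bundle $E$ on $\wt{X}$, and an isomorphism between them on $X\setminus S$ under which
\[(\nu_*E)(-nD)\subset F\subset(\nu_*E)(nD).\]
Put $\mc{Y}:=\bigcup_n\mc{Y}_n$. The projection $\mc{Y}\to\Bun_r(\wt{X})$ is a locally trivial bundle with fibre $\Gr_S$.

The other projection $p_n:\mc{Y}_n\to\mc{M}$ is proper. Indeed, given $F$, the choice of $E$ is the choice of a $\nu_*\mc{O}_{\wt{X}}$-stable sheaf between $F(-nD)$ and $F(nD)$, and this is a closed condition in a relative Quot scheme. Let $Y_n(F)$ be the fibre of $p_n$. The union $Y(F)$ of the $Y_n(F)$ is a product of affine Grassmannians of $\mr{GL}_r$, one for each point of $\nu^{-1}(S)$. It contains the point $E_F:=\nu^*F/\mr{torsion}$. Let $\Sigma_n(F)\subset Y(F)$ consist of the bundles lying between $E_F(-n\nu^*D)$ and $E_F(n\nu^*D)$. It is a closed union of Schubert cells. If $c$ is such that $t_x^c\wt{R}_x\subset R_x$ for all $x$, then $(\nu_*E_F)(-cD)\subset F\subset\nu_*E_F$. Hence, for $n\geq c$,
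\begin{equation}\label{eq:sandwich}
\Sigma_{n-c}(F)\subset Y_n(F)\subset\Sigma_{n+c}(F).
\end{equation}

By \S\ref{subsec:loop}, the homotopy fibre of $|\Bun_r(\wt{X})|\to\mc{A}$ is
\[\Omega:=\prod_{\nu^{-1}(S)}\Omega U(r).\]
Let $V'$ be an open subset of a smooth chart of $\mc{M}$ such that the universal sheaf is topologically trivial on $X^\circ\times V'$, and fix a trivialization. Let $V$ be a relatively compact open subset of $V'$. The trivialization gives a map $\mc{Y}|_{V'}\to\Omega$, whose restriction to each fibre $Y(F)$ is a homotopy equivalence. We claim that
\begin{equation}\label{eq:local}
\mc{Y}|_V\longrightarrow V\times\Omega
\end{equation}
is a homology isomorphism.

Fix a component $\Omega^\lambda$ of $\Omega$, and let $p_n^\lambda:Y_n^\lambda\to V$ be the part of $\mc{Y}_n|_V$ mapping to it. Consider the maps of sheaves on $V$
\[u_n:H^j(\Omega^\lambda,\mb{F})_V\longrightarrow R^jp^\lambda_{n*}\mb{F}.\]
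By proper base change, their stalks are the restriction maps from a component of $Y(F)$ to its intersection with $Y_n(F)$. The point $E_F$ lies in $Y_c(F)$, and $p_c$ is proper. Hence the image of $E_F$ lies in only finitely many components of $\Omega$ as $F$ varies in $V$. By the first inclusion in \eqref{eq:sandwich}, $u_n$ is therefore injective for $n$ large. The restriction from $Y(F)$ to $\Sigma_{n+c}(F)$ is surjective on cohomology, and $Y_n(F)\subset\Sigma_{n+c}(F)\subset Y_{n+2c}(F)$. So the image of
\[R^jp^\lambda_{n+2c\,*}\mb{F}\longrightarrow R^jp^\lambda_{n*}\mb{F}\]
is contained in the image of $u_n$. Thus $(u_n)$ is an isomorphism of pro-sheaves. By the Leray spectral sequence, $H^j(V\times\Omega^\lambda,\mb{F})\to\{H^j(Y_n^\lambda,\mb{F})\}_n$ is an isomorphism of pro-vector spaces for every $j$. Passing to the limit, for all $\mb{F}$, proves the claim.

Let $\Psi$ be the homotopy fibre of $|\mc{Y}|\to\mc{A}$. Locally on $\mc{M}$, the natural map $\Psi\to\Phi\times\Omega$ is equivalent to the product of \eqref{eq:local} with the identity of the loop space of $\mc{A}$. By the claim and Mayer--Vietoris descent, it is a homology isomorphism. It is also a map of fibrations over $\Omega$, with fibres $\Gr_S$ and $\Phi$. Since $\pi_2U(r)=0$, the identity component of $\Omega$ is simply connected. The theorem now follows from (F2).
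\end{proof}

\section{The cohomology ring of the stack}\label{sec:ring}

We keep Notation \ref{note:global}. We construct a space which plays the role of the classifying space of the gauge group, and we compute its cohomology.

\subsection{The classifying space}
A bundle on $X^\circ$ can be restricted to $\partial\Delta_x$ and pushed forward along the covering $t_x:\partial\Delta_x\to\partial\Delta$. Taking stable classes gives a map $\mc{A}\to\Map(\partial\Delta,BU)^S$. Define $\mc{B}$ as the homotopy fibre product
\begin{equation}\label{eq:B}
\mc{B}:=\mc{A}\times^h_{\Map(\partial\Delta,BU)^S}\Map(\Delta,BU)^S.
\end{equation}
If $F$ is a flat family of torsion-free sheaves on $X$, then $t_{x*}(F|_{\Delta_x})$ is a flat family of torsion-free sheaves on a disc. It is therefore a vector bundle, of rank $rm_x$. This lifts $|\mc{M}|\to\mc{A}$ to a map
\[\theta:|\mc{M}|\longrightarrow\mc{B}.\]

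\begin{prop}\label{prop:theta}
The map $\theta$ is $2re$-acyclic.
\end{prop}

\begin{proof}
The homotopy fibre of $\mc{B}\to\mc{A}$ is $(\Omega U)^S$. The composition $\Gr_S\to\Phi\to(\Omega U)^S$ regards each $R_x$-lattice as a $\mb{C}[[t_x]]$-lattice of rank $rm_x$ and takes its stable clutching function. By \S\ref{subsec:loop}, this is the product of the index maps, up to sign. It is $2re$-acyclic by Theorem \ref{th:bott}. By Theorem \ref{th:fib}, so is $\Phi\to(\Omega U)^S$. We conclude by (F1).
\end{proof}

Let $\partial_x\in H_1(X^\circ,\mb{Z})$ be the class of $\partial\Delta_x$, a sum of $n_x$ boundary circles. These classes span a direct summand of $H_1(X^\circ,\mb{Z})$, and the only relation between them is $\sum_x\partial_x=0$. The set $\pi_0\mc{B}$ is the cokernel of the map
\[\pi_1\mc{A}=H^1(X^\circ,\mb{Z})\longrightarrow\mb{Z}^S\]
given by evaluation on the $\partial_x$. It is identified with $\mb{Z}$ by the sum of the indices, that is, by the degree. Let $\mc{B}_d$ be the component to which $\mc{M}_d$ maps.

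\subsection{Generators}

\begin{prop}\label{prop:ring}
With $\mb{A}$ as in Theorem \ref{th:intro1}, we have $H^*(\mc{B}_d,\mb{Q})\cong\mb{A}[a_1]$. Here $a_1$ is the first Chern class of the fibre of the universal bundle at a point of $X^\circ$.
\end{prop}

\begin{proof}
Let $\mc{P}$ be the universal bundle on $\mc{A}\times X^\circ$. For $k\ge1$ and $\sigma\in H_1(X^\circ,\mb{Q})$, consider the slant products
\[a_k:=\mr{ch}_k(\mc{P})/[\mr{pt}],\qquad b_k(\sigma):=\mr{ch}_k(\mc{P})/\sigma.\]
The surface $X^\circ$ is homotopy equivalent to a wedge of circles, and $BU(r)$ is rationally a product of Eilenberg--MacLane spaces. Hence $\mc{A}$ is a nilpotent space, and $H^*(\mc{A},\mb{Q})$ is free on the $a_k$ and $b_k(\sigma)$, for $k\le r$ and $\sigma$ in a basis (compare \cite[\S2]{AB}). For $k>r$, write $\mr{ch}_k=P_k(\mr{ch}_1,\dots,\mr{ch}_r)$ on bundles of rank $r$. Slant product with a $1$-cycle is a derivation, so
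\begin{equation}\label{eq:der}
b_k(\sigma)=\sum_{j=1}^r P_{k,j}\,b_j(\sigma),\qquad P_{k,j}:=\frac{\partial P_k}{\partial\,\mr{ch}_j}(a_1,\dots,a_r).
\end{equation}

The $H$-space structure of $BU$ gives $\Map(\partial\Delta,BU)\simeq BU\times U$, with $\Map(\Delta,BU)$ corresponding to the first factor. So $\mc{B}$ is the homotopy fibre of a map $\mc{A}\to U^S$. The Chern character commutes with push-forward along finite coverings. Therefore the generator of degree $2k-1$ of the factor $U$ indexed by $x$ pulls back to $b_k(\partial_x)$.

Write $U\simeq S^1\times SU$. A component $\mc{A}'$ of the homotopy fibre of $\mc{A}\to(S^1)^S$ is a covering of $\mc{A}$. Its cohomology is the free algebra obtained from $H^*(\mc{A},\mb{Q})$ by setting all the $b_1(\partial_x)$ equal to zero. The space $\mc{B}_d$ is the homotopy fibre of $\mc{A}'\to SU^S$. Its cohomology is therefore that of the Sullivan model \cite{sul}
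\[H^*(\mc{A}',\mb{Q})\otimes\mb{Q}[y_k^x: k\ge1,\ x\in S],\qquad\deg y_k^x=2k,\qquad \delta y_k^x=b_{k+1}(\partial_x).\]
By \eqref{eq:der} and the relation $\sum_x\partial_x=0$, the elements
\[f_k:=\sum_{x\in S}y^x_{k-1}\quad(2\le k\le r),\qquad\kappa_k^x:=y_k^x-\sum_{j=2}^rP_{k+1,j}\,y^x_{j-1}\quad(k\ge r)\]
are closed. Fix $x_0\in S$. As polynomial generators over $H^*(\mc{A}',\mb{Q})$ we may take these elements together with the $y_k^x$ for $k<r$ and $x\ne x_0$. The differentials of the latter are part of a system of free generators of $H^*(\mc{A}',\mb{Q})$, so they cancel in pairs. The cohomology is thus free on the $a_k$, $f_k$, $\kappa_k^x$ and $b_k(\sigma)$, where $\sigma$ runs over a basis of
\[H_1(X^\circ,\mb{Q})/\langle\partial_x:x\in S\rangle.\]
Finally, Lefschetz duality and excision give $H_1(X^\circ)\cong H^1(X,\bigcup_x\Delta_x)$. The exact sequence of this pair identifies the above quotient with $H^1(X,\mb{Q})$, since each $\Delta_x$ is contractible.
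\end{proof}

\section{The unstable locus}\label{sec:HN}

In this section we show that removing the unstable sheaves does not change the cohomology in degrees at most $2(r-1)(\gamma-1)$.

\subsection{A lower bound for extensions}
We begin with a local inequality, in the setting of Notation \ref{note:local}. If a linear map $\varphi$ has finite-dimensional kernel and cokernel, put
\[i(\varphi):=\dim\mr{coker}\,\varphi-\dim\ker\varphi.\]

\begin{lem}\label{lem:tensor}
For $k=1,2$, let $M_k$ be a lattice of rank $r_k$, and put $\wt{M}_k:=\wt{R}M_k$ and $\ell_k:=\ell(\wt{M}_k/M_k)$. Let $\varphi$ be the natural map from $M_1\otimes_RM_2$ to $P:=\wt{M}_1\otimes_{\wt{R}}\wt{M}_2$. Then
\[r_2\ell_1+r_1\ell_2-i(\varphi)\ge r_1r_2(m-1).\]
\end{lem}

\begin{proof}
Put $M_k':=M_k\cap t\wt{M}_k$ and $\ov{M}_k:=M_k/M_k'$. The module $\ov{M}_k$ is killed by $\mf{m}$. Its dimension $j_k$ is at least $r_k$, since $M_k$ contains a basis of $\wt{M}_k$. We have
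\[\ell_k=(mr_k-j_k)+\ell(t\wt{M}_k/M_k').\]
Let $A$ be the kernel of the surjection $M_1\otimes_RM_2\to\ov{M}_1\otimes_{\mb{C}}\ov{M}_2$. It is generated by $M_1'\otimes M_2$ and $M_1\otimes M_2'$, so $\varphi(A)\subset tP$. Using a basis of $\wt{M}_2$ contained in $M_2$, we see that $tP/\varphi(A)$ is a quotient of $(t\wt{M}_1/M_1')^{r_2}$. By the snake lemma,
\[i(\varphi)=i(A\to tP)+(mr_1r_2-j_1j_2)\le r_2(\ell_1-mr_1+j_1)+mr_1r_2-j_1j_2.\]
Together with $\ell_2\ge mr_2-j_2$, this gives
\[r_2\ell_1+r_1\ell_2-i(\varphi)\ge (j_1-r_1)(j_2-r_2)+r_1r_2(m-1).\]
The first term on the right is non-negative.
\end{proof}

\begin{prop}\label{prop:ext}
Let $F_1,F_2$ be torsion-free sheaves on $X$ of ranks $r_1,r_2$. Then
\[\dim\Ext^1(F_1,F_2)-\dim\Hom(F_1,F_2)\ge r_2\chi(F_1)-r_1\chi(F_2)+r_1r_2(\gamma-1).\]
\end{prop}

\begin{proof}
Let $\omega_X$ be the dualizing sheaf and $G:=\mc{H}om(F_2,\omega_X)$. Then $G$ is torsion-free of rank $r_2$, $\chi(G)=-\chi(F_2)$, and $F_2=R\mc{H}om(G,\omega_X)$. By Serre duality, $\Ext^j(F_1,F_2)$ is dual to $H^{1-j}(X,F_1\otimes^LG)$. The higher Tor sheaves are supported on $S$. Hence the left-hand side of the inequality equals $\chi(F_1\otimes G)$.

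Put $E_1:=\nu^*F_1/\mr{torsion}$ and $E_2:=\nu^*G/\mr{torsion}$. By Riemann--Roch on $\wt{X}$,
\[\chi(E_1\otimes E_2)=r_2\chi(E_1)+r_1\chi(E_2)+r_1r_2(\wt{g}-1).\]
Compare $F_1$, $G$ and $F_1\otimes G$ with the direct images of $E_1$, $E_2$ and $E_1\otimes E_2$, and apply Lemma \ref{lem:tensor} at each $x\in S$. We obtain
\[\chi(F_1\otimes G)\ge r_2\chi(F_1)-r_1\chi(F_2)+r_1r_2\Big(\wt{g}-1+\sum_{x\in S}(m_x-1)\Big).\]
This is the assertion when $X$ is not locally planar.

Suppose that $X$ is locally planar. If $F_1$ is a vector bundle, the assertion with $\gamma=g$ is an equality, by Riemann--Roch on $X$. Rego \cite[Theorem 2.5]{rego} proved that every torsion-free sheaf on such a curve is a limit of vector bundles. It remains to see that the left-hand side is upper semicontinuous in $F_1$. For $n$ large, choose a surjection $V_1\otimes\mc{O}_X(-n)\to F_1$ with kernel $K_1$. As $H^1(F_2(n))=0$, the long exact sequence gives
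\begin{equation}\label{eq:hom}
\dim\Hom(K_1,F_2)=\dim V_1\cdot h^0(F_2(n))+\dim\Ext^1(F_1,F_2)-\dim\Hom(F_1,F_2).
\end{equation}
The left-hand side of \eqref{eq:hom} is upper semicontinuous in families, which finishes the proof.
\end{proof}

\subsection{Hyperbolic localization}
We recall the form of Braden's theorem that we need. Let $Q$ be an invariant, locally closed subvariety of a projective space with a linear $\mb{G}_m$-action. Let $Z$ be a union of connected components of the fixed locus, contained in a single weight space. Let $i^{\pm}:Q^{\pm}\to Q$ be the inclusions of the attracting and repelling sets of $Z$, and $\pi^{\pm}:Q^{\pm}\to Z$ the limit maps. Then, for finite $\mb{F}$,
\begin{equation}\label{eq:braden}
R\pi^+_*(i^+)^!\mb{F}\cong R\pi^-_!\mb{F}.
\end{equation}
See \cite[Theorem 1]{brad}, and \cite[Theorem B]{rich} for a version without the assumption of normality.

\begin{thm}\label{th:HN}
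For every $d$, the inclusion of the semistable locus $|\mc{M}_d^{ss}|\to|\mc{M}_d|$ is $2c$-acyclic, where $c:=(r-1)(\gamma-1)+1$.
\end{thm}

\begin{proof}
If $F$ is unstable, with maximal destabilizing subsheaf of rank $r_1$ and Euler characteristic $\chi_1$, call $(\chi_1/r_1,r_1)$ the \emph{type} of $F$. In the lexicographic order, the types form an increasing sequence. Fix a type $\tau$. The sheaves which are semistable or of type at most $\tau$ form an open substack $\mc{U}\subset\mc{M}_d$ of finite type. It suffices to show that removing the sheaves of type $\tau$ from $\mc{U}$ gives a $2c$-acyclic inclusion. Let $r_2:=r-r_1$ and $\chi_2:=\chi(F)-\chi_1$. Any subsheaf with invariants $(r_1,\chi_1)$ of a sheaf in $\mc{U}$ is its maximal destabilizing subsheaf.

Choose $n$ such that $F(n)$ is globally generated and has no higher cohomology for all $F\in\mc{U}$. Then $\mc{U}=[Q/\mr{GL}(V)]$, where $Q$ is the open part of a Quot scheme consisting of the quotients $V\otimes\mc{O}_X(-n)\to F$ with $F\in\mc{U}$ and $V\cong H^0(F(n))$. Let $\Sigma\subset Q$ be the locus of type $\tau$. By the Borel construction, it is enough to prove that
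\begin{equation}\label{eq:goal}
H^j(Q,Q\setminus\Sigma;\mb{F})=0\quad\mbox{for }j<2c\mbox{ and finite }\mb{F}.
\end{equation}

If $F$ has type $\tau$, with destabilizing subsheaf $F_1$ and quotient $F_2$, then $F_1\oplus F_2$ also lies in $\mc{U}$. So $F_k(n)$ is globally generated, and $v_k:=h^0(F_k(n))=\chi(F_k(n))$ depends only on $\tau$. The relative Quot scheme of quotients of $F$ with invariants $(r_2,\chi_2)$ is projective over $Q$ and maps bijectively onto $\Sigma$. Hence $\Sigma$ is closed, and $F\mapsto H^0(F_1(n))$ is a continuous, equivariant map from $\Sigma$ to the Grassmannian of $v_1$-dimensional subspaces of $V$. By homogeneity it is a fibre bundle. Its base has dimension $w:=v_1v_2$.

Write $V=V_1\oplus V_2$ with $\dim V_k=v_k$, and let $\mb{G}_m$ act by scaling $V_1$. Let $Z$ be the set of fixed points given by pairs of quotients $V_k\otimes\mc{O}_X(-n)\to F_k$ with invariants $(r_k,\chi_k)$. It is open and closed in the fixed locus. It lies in a single weight space of a Pl\"ucker embedding, since the weight is determined by the Hilbert polynomial of $F_1$. In one direction, the limit of a point of $Q$ is the sum of the image and the cokernel of $V_1\otimes\mc{O}_X(-n)\to F$. We take this as the attracting direction. Then $Q^+$ is exactly the fibre of $\Sigma$ over $V_1$.

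Let $(F_1,F_2)\in Z$, and let $K_1$ be the kernel of the quotient map onto $F_1$. By the graph construction, the points of the Quot scheme which flow to $(F_1,F_2)$ in the opposite direction form the vector space $\Hom(K_1,F_2)$. All of them lie in $Q$, because $Q$ is open and invariant. Since $r_2\chi_1-r_1\chi_2\ge1$ and $r_1r_2\ge r-1$, Proposition \ref{prop:ext} and \eqref{eq:hom} give
\[\dim\Hom(K_1,F_2)\ge w+c.\]
Thus $R\pi^-_!\mb{F}$ is concentrated in degrees at least $2w+2c$. By \eqref{eq:braden},
\[H^j(Q^+,(i^+)^!\mb{F})=0\quad\mbox{for }j<2w+2c.\]

Let $i:\Sigma\to Q$ be the inclusion. The complex $i^!\mb{F}$ is equivariant, so locally on the Grassmannian it is pulled back from the fibre $Q^+$. It follows that
\[(i^+)^!\mb{F}\cong(i^!\mb{F})|_{Q^+}[-2w].\]
Therefore $H^j(Q^+,(i^!\mb{F})|_{Q^+})=0$ for $j<2c$. The Leray spectral sequence over the Grassmannian gives $H^j(\Sigma,i^!\mb{F})=0$ for $j<2c$, which is \eqref{eq:goal}.
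\end{proof}

\section{The moduli space of stable sheaves}\label{sec:main}

We now combine the previous sections. Recall that $N=\min\{re-1,(r-1)(\gamma-1)\}$.

\subsection{The cohomology ring}

\begin{thm}\label{th:stack}
For every $r\geq 2$ and every $d$, the map $\theta:|\mc{M}_d^{ss}|\to\mc{B}_d$ is $(2N+2)$-acyclic.
\end{thm}

\begin{proof}
This is the composition of the maps in Theorem \ref{th:HN} and Proposition \ref{prop:theta}.
\end{proof}

\begin{thm}\label{th:main}
Let $r\geq 2$ and $d$ be coprime. The map $\theta$ induces a ring homomorphism
\[\mb{A}\longrightarrow H^*(U_X(r,d),\mb{Q}),\]
which is bijective in degrees at most $2N$ and injective in degree $2N+1$. For every $x\in S$, it has a non-zero kernel in degree $2rm_x$.
\end{thm}

\begin{proof}
Scalars act with weight $r$ on the determinant of the fibre of $F$ at a smooth point, and with weight $\chi(F)$ on the determinant of the cohomology of $F$. These weights are coprime. Hence $U_X(r,d)$ carries a universal sheaf (see \cite[\S4.6]{HL}), and $\mc{M}_d^{ss}\cong U_X(r,d)\times B\mb{G}_m$. The class $a_1$ restricts to $r$ times a generator of $H^2(B\mb{G}_m)$, so
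\[H^*(\mc{M}_d^{ss},\mb{Q})=H^*(U_X(r,d),\mb{Q})[a_1].\]
By Theorem \ref{th:stack} and Proposition \ref{prop:ring}, the map from $\mb{A}[a_1]$ to this ring is bijective in degrees at most $2N$ and injective in degree $2N+1$. Reducing modulo $a_1$ gives the first assertion.

For the second, define $\mc{B}'$ as in \eqref{eq:B}, with $BU$ replaced by $BU(rm_x)$ in the factor indexed by $x$. The bundle $t_{x*}(F|_{\Delta_x})$ has rank $rm_x$, so $\theta$ factors through a component $\mc{B}'_d$ of $\mc{B}'$. Rationally, $BU(rm_x)$ is the product of the spaces $K(\mb{Q},2k)$ for $k\le rm_x$. Thus the proof of Proposition \ref{prop:ring} applies to $\mc{B}'_d$, with the variables $y_k^x$ omitted for $k\ge rm_x$. It shows that $H^*(\mc{B}'_d,\mb{Q})/(a_1)$ is free on the generators of $\mb{A}$ other than the $\kappa_k^x$ with $k\ge rm_x$. In degree $2rm_x$, this algebra has smaller dimension than $\mb{A}$. As our homomorphism factors through it, the theorem follows.
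\end{proof}

Corollary \ref{cor:intro} follows by taking the Poincar\'e series of $\mb{A}$.

\subsection{Consequences}
The second statement below extends the isomorphism of Mumford and Newstead \cite{MN}, as a statement on rational cohomology groups, to singular curves.

\begin{cor}\label{cor:final}
Let $r\ge2$ and $d$ be coprime, and write $H^j:=H^j(U_X(r,d),\mb{Q})$.
\begin{enumerate}
\item If $\gamma\ge2$, the rational cohomology ring in degrees at most $2r-2$ depends only on $r$ and on the first Betti number of $X$.
\item If $N\ge2$, then $\sigma\mapsto b_2(\sigma)$ is an isomorphism from $H^1(X,\mb{Q})$ onto $H^3/(H^1\cdot H^2)$.
\item If $X$ has exactly one singular point, then $H^j(U_X(r,d),\mb{Z})$ is torsion-free for $j\le2N$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\gamma\ge2$, then $N\ge r-1$, while the classes $\kappa^x_k$ have degree at least $2r$. This gives (1). The generators of $\mb{A}$ of degree $3$ are the $b_2(\sigma)$, which gives (2).

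For (3), recall that $\mc{B}$ is the homotopy fibre of a map $\mc{A}\to U$. This map represents the push-forward in $K$-theory of the universal bundle along $\partial\Delta_x$. It is null-homotopic, because $\partial\Delta_x$ bounds the oriented surface $X^\circ$, over which the bundle extends. So $\mc{B}_d\simeq\mc{A}\times BU$. The space $\mc{A}$ fibres over $BU(r)$ with fibre a power of $U(r)$, and the integral cohomology of this fibre is generated by slant products of Chern classes of the universal bundle. By the Leray--Hirsch theorem, $H^*(\mc{A},\mb{Z})$ is torsion-free. Hence so is $H^*(\mc{B}_d,\mb{Z})$. Now apply Theorem \ref{th:stack} and the isomorphism $\mc{M}_d^{ss}\cong U_X(r,d)\times B\mb{G}_m$.
\end{proof}

\begin{rem}
Let $X$ be the rational plane curve $y^mz=x^{m+1}$, with $m\ge5$. It has one singular point, with $e=m$ and $\gamma=m(m-1)/2$. Hence $N=rm-1$ for every $r\ge2$. By Theorem \ref{th:main}, the ring $H^*(U_X(r,d),\mb{Q})$ agrees with $H^*(BSU(r)\times BU,\mb{Q})$ up to degree $2rm-2$, and the first relation between the generators occurs in degree $2rm$.
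\end{rem}

\end{document}
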